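\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nh}{\widehat{\mathbb{N}}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}

\begin{document}

\title{Separation, covering, and tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Separation and covering, also known as the problems of pointlike pairs and
pointlike sets, are decision problems attached to a variety of regular
languages. If covering is decidable, then so is separation. We prove that the
converse fails:
(i) for every $k\ge 2$, there is a pseudovariety of finite monoids for which
covering is decidable on $k$ languages and undecidable on $k+1$; and
(ii) covering can be decidable for every fixed number of languages and still
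be undecidable in general.
The same construction yields a pseudovariety with decidable covering that is
not hyperdecidable, and two completely tame pseudovarieties whose join has
undecidable membership. In outline, it resembles the method by which Przybocki, Toledo and
Zohar separated strong politeness from shininess.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1988, Henckell showed how to compute the aperiodic \emph{pointlike sets} of
a finite semigroup~\cite{Henckell}, and in 1991, Ash did the same for finite
groups~\cite{Ash}. Almeida later translated such results into statements about
regular languages~\cite{AlmAlg}. Pointlike pairs correspond to
\emph{separation}: given two regular languages, is there a language in a fixed
variety that contains the first and avoids the second? Pointlike sets of
arbitrary size correspond to the analogous question for any number of
languages, which Place and Zeitoun developed under the name
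\emph{covering}~\cite{PZcover}.

Both problems are now standard tools (see \cite{SteSurvey} for a survey).
Separation algorithms are often obtained by solving covering, and covering is
the hypothesis of the transfer theorem behind the decidability of dot-depth
three~\cite{PZdot,BPol}. It is known that decidable membership does not imply
decidable covering~\cite{RS,AuSt}. In those examples, however, separation is
already undecidable. As far as we know, it has remained open whether decidable
separation implies decidable covering.

In this paper, we show that it does not. We construct, for each $k\geq 2$, a
pseudovariety of finite monoids for which covering is decidable on $k$
languages, over all alphabets, and undecidable on $k+1$ languages, over two
letters.

The method has an analogue in theory combination. Przybocki, Toledo and
Zohar~\cite{PTZ} built a strongly polite theory that is not shiny by writing
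an undecidable set into axioms about the lengths of cycles. Strong politeness
asks only for some model, and the cycles of that model can be closed at
harmless lengths, so the set is never consulted. Shininess asks for a minimal
model, which removes this freedom and exposes the set. We use none of their
theorems, but we borrow the general idea of hiding a set from the weaker of
two tasks. Our undecidable set is written into
identities that depend on how many times a loop is traversed. A witness for
the inseparability of two languages can always be repaired so that its loops
have harmless lengths. Three languages can force a loop to have the one
length at which the set is exposed.

The construction also bears on a second line of work. Albert, Baldinger and
Rhodes proved that the join of two pseudovarieties with decidable membership
can have undecidable membership~\cite{ABR}. Results of this kind led to
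stronger forms of decidability, namely \emph{hyperdecidability}~\cite{AlmHyp},
\emph{tameness}~\cite{AlSt} and \emph{complete tameness}~\cite{AlmUni}. Many
particular joins have been decided using pointlike sets or tameness
\cite{SteJoin,ACZ}. We show that there is no general theorem of this form: the
join of two completely tame pseudovarieties can have undecidable membership.
We also show that decidable covering does not imply hyperdecidability.

The closest earlier construction in this area is that of Auinger and
Steinberg~\cite{AuSt}, who encode an undecidable set in the primes that occur
in a decidable pseudovariety of groups. They hide the set from the membership
problem. We have to hide it from separation, and the main difficulty is that
a pair of languages over a large alphabet can imitate a triple over a small
one. Table~\ref{tab:summary} compares the known results with the new ones.

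The paper proceeds as follows. Section~\ref{sec:construction} gives the
construction and shows how witnesses are repaired. Section~\ref{sec:covering}
proves that separation does not determine the decidability of covering.
Section~\ref{sec:hyper} treats hyperdecidability, and Section~\ref{sec:join}
treats joins. Section~\ref{sec:conclusion} lists some remaining questions. The
longer proofs are in the appendix.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}\hline
Assumption & May still be undecidable & Source\\\hline
membership is decidable & separation & \cite{RS,AuSt}\\
separation is decidable & covering & Section~\ref{sec:covering}\\
$k$-covering is decidable & $(k+1)$-covering & Section~\ref{sec:covering}\\
$k$-covering is decidable for each $k$ & covering & Section~\ref{sec:covering}\\
covering is decidable & solvability of graph systems & Section~\ref{sec:hyper}\\\hline
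$\V$, $\W$ have decidable membership & membership in $\V\vee\W$ & \cite{ABR}\\
$\V$, $\W$ are completely tame & membership in $\V\vee\W$ & Section~\ref{sec:join}\\\hline
\end{tabular}
\vspace{2mm}
\caption{Known and new counterexamples.}\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\N=\{0,1,2,\ldots\}$, alphabets are finite, and $|w|_a$ is the
number of occurrences of the letter $a$ in $w$. For a recursively enumerable
(r.e.)\ set $S$, we write $S_s$ for the part of $S$ enumerated in $s$ steps.
Background on finite monoids can be found in \cite{Eil,AlmBook}.

\subsection{Pseudovarieties and pseudowords}

A \emph{pseudovariety} $\V$ is a class of finite monoids closed under
submonoids, quotients and finite products. A \emph{$\V$-language} is a
language recognized by a member of $\V$. The \emph{join} $\V\vee\W$ is the
least pseudovariety containing $\V$ and $\W$.

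A \emph{pseudoword} over $A$ is an element of the free profinite monoid on
$A$. It is the limit of a sequence of words whose membership in each regular
language is eventually constant. We write $\overline{L}$ for the closure of a
language $L$. Two pseudowords are \emph{equal over $\V$} if every continuous
morphism into a member of $\V$ identifies them. They are equal over
$\V\vee\W$ if and only if they are equal over both $\V$ and $\W$. We define
pseudovarieties using the following form of Eilenberg's theorem.

\begin{theorem}[\cite{Eil}]\label{thm:eilenberg}
Suppose that for every alphabet $A$ and every $N\in\N$ we have an equivalence
relation $\sim_N$ of finite index on $A^*$. Suppose that $\sim_{N+1}$ refines
$\sim_N$, and that $w\sim_N w'$ implies $p\,h(w)\,q\sim_N p\,h(w')\,q$ for all
morphisms $h:A^*\to A'^*$ and all $p,q\in A'^*$. Then there is a pseudovariety
$\V$ such that a language is a $\V$-language if and only if it is a union of
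$\sim_N$-classes for some $N$.
\end{theorem}

Let $\Zh$ be the additive group of profinite integers. Both $\Zh$ and $\Zh/\Z$
are torsion-free. The free profinite monoid on one generator, written
additively, is the disjoint union $\Nh=\N\cup\{\omega+z : z\in\Zh\}$, where
\[
  m+(\omega+z)=\omega+(m+z),\qquad (\omega+z)+(\omega+z')=\omega+(z+z').
\]
The elements $\omega+z$ are called \emph{infinite}, and are regarded as larger
than all natural numbers. The \emph{residue} of $m\in\N$ is $m$, and that of
$\omega+z$ is $z$. Taking residues is a morphism $\Nh\to\Zh$. Pseudowords can
be raised to powers in $\Nh$, and their letter counts lie in $\Nh$. A
\emph{$\kappa$-term} is built from letters and the empty word using products
and the power $\omega-1$. We identify it with the pseudoword it denotes. For a
word $v$ and $c\in\Z$, the pseudoword $v^{\omega+c}$ is a $\kappa$-term.

\subsection{Decision properties}

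A tuple $(L_1,\ldots,L_k)$ of regular languages over $A$ is
\emph{$\V$-separable} if there are $\V$-languages $K_j\supseteq L_j$ with
$K_1\cap\cdots\cap K_k=\emptyset$. The \emph{covering} problem for $\V$ asks,
given $A$ and such a tuple, whether it is $\V$-separable. Its restriction to a
fixed $k\ge2$ is \emph{$k$-covering}, and $2$-covering is \emph{separation}.
Covering is equivalent to computing the $\V$-pointlike subsets of finite
monoids, and $k$-covering to computing those of size at most $k$
\cite{AlmAlg,PZcover}.

\begin{theorem}[\cite{AlmAlg}]\label{thm:almeida}
The tuple $(L_1,\ldots,L_k)$ is not $\V$-separable if and only if there are
pseudowords $\xi_j\in\overline{L_j}$, for $1\le j\le k$, that are all equal
over $\V$.
\end{theorem}

We call such a tuple $(\xi_1,\ldots,\xi_k)$ a \emph{witness}.

A \emph{system} consists of finitely many equations between $\kappa$-terms in
variables and letters of $A$, together with a regular language
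$L_v\subseteq A^*$ for each variable $v$. A \emph{solution} over $\V$ assigns
to each $v$ an element of $\overline{L_v}$ so that the two sides of every
equation become equal over $\V$. In a \emph{graph system}, the variables are
the vertices and edges of a finite directed multigraph, and each edge $e$ from
$p$ to $q$ contributes the equation $pe=q$.

$\V$ is \emph{hyperdecidable} if it is decidable whether a graph system has a
solution over $\V$ \cite{AlmHyp,AlSt}. It is \emph{completely tame}, with
respect to $\kappa$, if it is r.e., equality of $\kappa$-terms over $\V$ is
decidable, and every system that has a solution has one consisting of
$\kappa$-terms~\cite{AlmUni}. It is \emph{tame} if the same holds with graph
systems in place of all systems~\cite{AlSt}. Each of the following properties
implies the next: complete tameness, tameness, hyperdecidability, decidable
covering, decidable separation, decidable membership.

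\section{Hiding a set in the lengths of loops}\label{sec:construction}

We start with some intuition. Consider the words
$x\,a\,x\,a^{i}\,x\,a^{\ell}\,x$, and let $t=1+i+\ell$ be the total number of
$a$'s. Our pseudovariety will always see $t$, but for certain values of $t$ it
will confuse certain values of $\ell$. These values of $t$ form a convergent
sequence in $\Nh$. What happens at the $s$th term of the sequence is
determined by $s$ steps of a computation. What happens at the limit depends on
whether the computation halts.

\subsection{Schedules}

\begin{definition}
A \emph{schedule} consists of a computable sequence of integers $k_n\ge 2$ and
a computable family of sets $\Lambda(n,s)\subseteq\{1,\ldots,k_n\}$, for
$n,s\in\N$, such that $\Lambda(n,s)=\emptyset$ implies
$\Lambda(n,s+1)=\emptyset$. An index $n$ \emph{survives} if
$\Lambda(n,s)\ne\emptyset$ for all $s$.
\end{definition}

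Fix a schedule for the rest of this section, and put
\[
  m_0=5,\qquad m_{n+1}=(n+4)\,k_n\,m_n,\qquad g_s=\sum_{n<s}m_n .
\]
Every positive integer divides some $m_n$. By induction,
$0\le g_N<m_N/2$, so $g_0,\ldots,g_N$ are distinct modulo $m_N$. Also,
$g_s\equiv g_N \pmod{m_N}$ for $s\ge N$. Hence the $g_s$ converge to some
$\gamma\in\Zh$, with $\gamma\equiv g_N\pmod{m_N}$ for all $N$. We have
$\gamma\notin\Z$, because an integer satisfying these congruences would equal
$g_N$ for all large $N$.

For $i,j\in\Nh$, write $i\equiv_N j$ if $i=j$, or if both are at least $m_N$
and their residues agree modulo $m_N$. This is the congruence given by a path
of length $m_N$ leading into a cycle of length $m_N$. The relations
$\equiv_N$ decrease with $N$, and their intersection is equality.

The values of $\ell$ that may be confused are arranged in disjoint
\emph{blocks} $B_n$:
\[
  B_n=\{i\,m_n : 1\le i\le k_n\}\subseteq[m_n,m_{n+1}),\qquad
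  B_{n,s}=\{i\,m_n : i\in\Lambda(n,s)\}.
\]

\begin{definition}\label{def:approx}
For $t,\ell,\ell'\in\Nh$, write $\ell\approx_{N,t}\ell'$ if
$\ell\equiv_N\ell'$, or if one of the following holds for some $n<N$:
\begin{enumerate}
\item[(a)] for some $s<N$, we have $t\equiv_N\omega+g_s$ and
  $\ell,\ell'\in B_{n,s}$;
\item[(b)] $t\equiv_N\omega+\gamma$, $\Lambda(n,N)\neq\emptyset$, and
  $\ell,\ell'\in B_n$.
\end{enumerate}
Write $\ell\approx_t\ell'$ if $\ell\approx_{N,t}\ell'$ for all $N$.
\end{definition}

\begin{lemma}\label{lem:approx}
Each $\approx_{N,t}$ is an equivalence relation, and $\approx_{N+1,t}$ refines
it. For $\ell\ne\ell'$, we have $\ell\approx_t\ell'$ if and only if one of the
following holds for some $n$:
\begin{enumerate}
\item[(A)] for some $s$, we have $t=\omega+g_s$ and $\ell,\ell'\in B_{n,s}$;
\item[(B)] $t=\omega+\gamma$, $n$ survives, and $\ell,\ell'\in B_n$.
\end{enumerate}
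\end{lemma}

\subsection{The pseudovariety of a schedule}

We have to extend these identifications to all words, in a way that is
compatible with contexts and with morphisms, including erasing ones.

A letter is \emph{light} in a word $w$ if it occurs between one and four
times. A letter $x$ that occurs exactly four times is a \emph{frame letter}.
In that case $w=w_0\,x\,w_1\,x\,w_2\,x\,w_3\,x\,w_4$, and we call $w_i$
\emph{gap $i$} of $x$. The \emph{frame} of $x$ is the interval of positions
from the first $x$ to the last, inclusive. The \emph{marks} of $w$ are all
occurrences of light letters, except for the third occurrence of each frame
letter. Deleting the marks cuts $w$ into factors, possibly empty, called
\emph{sections}. Thus, the marks omit exactly the occurrences that we may want
to slide.

\begin{definition}
A \emph{gauge} of $w$ is a pair $(x,a)$, where $x$ is a frame letter and
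$a\ne x$ is a letter that occurs in $w$, does not occur in gaps $0$ and $4$ of
$x$, and occurs at most once in gap $1$. Its \emph{reading} $\ell_w(x,a)$ is
the number of $a$'s in gap $3$, and its \emph{total} is $|w|_a$.
A frame letter $x$ is \emph{locked} if at least one of the following holds:
\begin{enumerate}
\item[(L1)] its frame contains a letter that occurs at most three times in $w$;
\item[(L2)] its frame contains the frame of another frame letter;
\item[(L3)] for some gauge $(x,a)$, the letter $a$ does not occur in gap $1$
  of $x$.
\end{enumerate}
Frame letters $x$ and $x'$ are \emph{linked} if $x=x'$, or if their frames
intersect and neither contains the other.
\end{definition}

\begin{definition}\label{def:sim}
For words $w,w'$, we write $w\sim_N w'$ if four conditions hold. The first is:
\begin{enumerate}
\item[(C1)] the marks of $w$ and $w'$ spell the same word, and the counts of
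  each letter in corresponding sections are $\equiv_N$-equivalent.
\end{enumerate}
Since $m_N\ge5$, this implies that $w$ and $w'$ have the same light letters,
frame letters, gauges, locked letters and linked pairs, and that corresponding
totals are $\equiv_N$-equivalent. Say that a gauge \emph{moves} if its
readings in $w$ and $w'$ are not $\equiv_N$-equivalent. The other conditions
are:
\begin{enumerate}
\item[(C2)] $\ell_w(x,a)\approx_{N,t}\ell_{w'}(x,a)$ for every gauge $(x,a)$,
  where $t=|w|_a$;
\item[(C3)] if $x$ is locked, then no gauge $(x,a)$ moves;
\item[(C4)] for all gauges $(x,a)$ and $(x',a')$ with $x$ and $x'$ linked,
  either neither moves, or both $\ell_w(x,a)\equiv_N\ell_w(x',a')$ and
  $\ell_{w'}(x,a)\equiv_N\ell_{w'}(x',a')$.
\end{enumerate}
\end{definition}

Condition (C2) carries the schedule. Conditions (C3) and (C4) stop a pair from
imitating a triple. Without them, two words could compare $\ell_1$ with
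$\ell_2$ on one gauge and $\ell_2$ with $\ell_3$ on another, with the same
loop contributing to both totals.

\begin{lemma}\label{lem:variety}
The relations $\sim_N$ satisfy the hypotheses of Theorem~\ref{thm:eilenberg},
and the monoid $A^*/{\sim_N}$ can be computed from $A$ and $N$.
\end{lemma}

We denote the resulting pseudovariety by $\V_\Lambda$.

The \emph{profile} of a word consists of its subword of light letters,
together with the letter counts of the factors that remain when the light
letters are deleted. All of the notions above are determined by the profile.
Having a given subword of light letters, with a given count in a given
$\equiv_N$-class, is a regular property. So along a convergent sequence of
words, that subword is eventually constant and the counts converge in $\Nh$.
This extends profiles, and with them marks, sections, gauges and readings, to
pseudowords.

\begin{lemma}\label{lem:limit}
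Two pseudowords are equal over $\V_\Lambda$ if and only if they satisfy
(C1)--(C4) with $=$ in place of $\equiv_N$ and $\approx_t$ in place of
$\approx_{N,t}$.
\end{lemma}
\begin{proof}
They are equal over $\V_\Lambda$ if and only if they have the same image in
every $A^*/{\sim_N}$. Approximating them by words, we see that this means that
their profiles satisfy (C1)--(C4) for every $N$. Both alternatives in (C4)
become stronger as $N$ grows, so (C4) holds for all $N$ exactly when one
alternative holds for all $N$. The other conditions pass to the limit by
definition.\qed
\end{proof}

For pseudowords, (C1)--(C4) will always refer to this limit form. Our
undecidability proofs use the languages
\[
  T_\ell=x\,a\,x\,a^*\,x\,a^{\ell}\,x\subseteq\{a,x\}^*,\qquad \ell\ge 5 .
\]
The closure of $T_\ell$ is $\{xaxa^ixa^\ell x : i\in\Nh\}$. In each of its
elements, $x$ is the only light letter, it is not locked, and $(x,a)$ is the
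only gauge. Lemma~\ref{lem:limit} therefore gives:

\begin{corollary}\label{cor:test}
Pseudowords $\xi\in\overline{T_\ell}$ and $\eta\in\overline{T_{\ell'}}$ are
equal over $\V_\Lambda$ if and only if $|\xi|_a$ and $|\eta|_a$ have a common
value $t$ and $\ell\approx_t\ell'$.
\end{corollary}

\subsection{Witnesses can be repaired}

The only non-effective part of Lemma~\ref{lem:limit} is case (B) of
Lemma~\ref{lem:approx}. We now show how to avoid it by changing the lengths of
loops. A \emph{loop term} is an expression
\[
  u_0\,v_1^{\omega+z_1}\,u_1\cdots v_r^{\omega+z_r}\,u_r ,
\]
where $r\ge0$, the $u_i$ and $v_i$ are words, and the \emph{exponents} $z_i$
lie in $\Zh$. It is \emph{inside} $L$ if
$u_0v_1^*u_1\cdots v_r^*u_r\subseteq L$, in which case it belongs to
$\overline L$. The next lemma is a version of Parikh's theorem~\cite{Parikh}.

\begin{lemma}\label{lem:loops}
If $L$ is regular, then every pseudoword in $\overline L$ has the same profile
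as some loop term inside $L$.
\end{lemma}

Exponents are changed by homomorphisms. This is the familiar way of replacing
profinite solutions of linear equations by integer ones (compare \cite{AD}).
Let
\[
  \Gamma=\{z\in\Zh : dz\in\Z+\Z\gamma\text{ for some integer } d\ge1\}.
\]

\begin{lemma}\label{lem:hom}
Let $G$ be a finitely generated subgroup of $\Zh$ containing $1$ and $\gamma$.
\begin{enumerate}
\item[(i)] There is a homomorphism $G\to\Gamma$ that fixes $1$ and $\gamma$.
\item[(ii)] For every sufficiently large $s$, there is a homomorphism $G\to\Z$
  that fixes $1$ and maps $\gamma$ to $g_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G/\Z$ is finitely generated and torsion-free, and $\gamma$ has a
nonzero image in it. So $G$ has a basis $1,e_1,\ldots,e_p$ with
$\gamma=c+de_1$ for some integers $c$ and $d\ge1$. In both parts, fix $1$ and
map $e_2,\ldots,e_p$ to $0$. For (i), fix $e_1$. For (ii), note that
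$g_s\equiv\gamma\equiv c\pmod d$ for large $s$, and map $e_1$ to
$(g_s-c)/d$.\qed
\end{proof}

A homomorphism $\varphi$ that fixes $1$ induces a monoid morphism from
$\N\cup(\omega+G)$ to $\Nh$, which fixes $\N$ and maps $\omega+z$ to
$\omega+\varphi(z)$. We denote it by $\varphi$ as well.

Call a set $F\subseteq B_n$ \emph{recurrent} if $F\subseteq B_{n,s}$ for
infinitely many $s$. If the readings of a gauge form a recurrent set, then its
total can be changed from $\omega+\gamma$ to a suitable $\omega+g_s$.
Different gauges may need different values of $s$. By (C3) and (C4), such
gauges have disjoint frames, so they can be repaired independently.

\begin{lemma}\label{lem:repair}
If $(L_1,\ldots,L_k)$ is not $\V_\Lambda$-separable, then it has a witness
$(\xi_1,\ldots,\xi_k)$ such that:
\begin{enumerate}
\item each $\xi_j$ is a loop term inside $L_j$ with exponents in $\Gamma$; and
\item if a gauge has total $\omega+\gamma$, and its readings in
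  $\xi_1,\ldots,\xi_k$ are not all equal, then the set of these readings is
  not recurrent.
\end{enumerate}
\end{lemma}

This gives a decision procedure.

\begin{proposition}\label{prop:algorithm}
Let $E\subseteq\N$ be decidable. Suppose that for every surviving $n\notin E$,
all subsets of $B_n$ of size at most $k$ are recurrent. Then $k$-covering for
$\V_\Lambda$ is decidable with an oracle for the set of surviving $n\in E$,
uniformly in $k$ and $E$.
\end{proposition}
\begin{proof}
Given $(L_1,\ldots,L_k)$, we run two searches in parallel. The first looks for
an $N$ such that no $\sim_N$-class meets every $L_j$. It is effective by
Lemma~\ref{lem:variety}, and it succeeds exactly when the tuple is separable.

For the second, represent an element $(c+e\gamma)/d$ of $\Gamma$ by the pair
of rationals $(c/d,e/d)$. This pair is unique, since $\gamma\notin\Z$ and
$\Zh/\Z$ is torsion-free. We can tell which pairs represent elements, since
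$\gamma$ is computable modulo $d$. So we can enumerate $\Gamma$, add and
compare its elements, and decide whether an element is $\gamma$ or one of the
$g_s$.

The second search enumerates all tuples of loop terms inside
$L_1,\ldots,L_k$ with exponents in $\Gamma$. It computes their profiles and
tests the conditions of Lemma~\ref{lem:limit}, using Lemma~\ref{lem:approx}
for (C2). When case (B) requires that some $n$ survive, it asks the oracle if
$n\in E$, and discards the tuple otherwise. Every accepted tuple is a witness.
Conversely, the witness from Lemma~\ref{lem:repair} is accepted: whenever it
needs case (B) for $n$, that $n$ survives and $B_n$ has a non-recurrent subset
of size at most $k$, so $n\in E$. Hence exactly one search succeeds.\qed
\end{proof}

\section{Decidable separation does not imply decidable covering}
\label{sec:covering}

We first use a schedule that omits the elements of each block in turn. Every
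proper subset of a surviving block is then recurrent, while the whole block is
identified only at the limit.

\begin{theorem}\label{thm:main}
Let $S\subseteq\N$ be r.e., and let $(k_n)$ be a computable sequence of
integers with $k_n\ge2$. There is a pseudovariety for which $k$-covering is
Turing equivalent to $\{n\in S : k_n\le k\}$ for every $k\ge2$, and covering
is Turing equivalent to~$S$.
\end{theorem}
\begin{proof}
Take $\V_\Lambda$, where
\[
  \Lambda(n,s)=
  \begin{cases}
    \emptyset & \text{if } n\in S_s,\\
    \{1,\ldots,k_n\}\setminus\{1+(s \bmod k_n)\} & \text{otherwise.}
  \end{cases}
\]
Then $n$ survives if and only if $n\notin S$. The upper bounds follow from
Proposition~\ref{prop:algorithm}, with $E=\{n : k_n\le k\}$.

For the lower bounds, we show that the $k_n$-tuple $(T_\ell)_{\ell\in B_n}$ is
separable if and only if $n\in S$. If $n\notin S$, choose in each
$\overline{T_\ell}$ the pseudoword with $\omega+\gamma$ occurrences of $a$.
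These form a witness, by Corollary~\ref{cor:test} and case (B). Conversely,
suppose there is a witness. By Corollary~\ref{cor:test}, there is a $t$ such
that all elements of $B_n$ are $\approx_t$-equivalent. We cannot have
$t=\omega+g_s$, because $B_{n,s}\ne B_n$. So case (B) holds, and
$n\notin S$.\qed
\end{proof}

From now on, $S$ is an undecidable r.e.\ set. Taking $k_n=k+1$ for all $n$, we
obtain:

\begin{corollary}\label{cor:k}
For every $k\ge2$, there is a pseudovariety with decidable $k$-covering and
undecidable $(k+1)$-covering. In particular, there is a pseudovariety with
decidable separation and undecidable covering.
\end{corollary}

If instead we take $k_n=n+2$, then each set $\{n\in S: k_n\le k\}$ is finite.

\begin{corollary}\label{cor:nonuniform}
There is a pseudovariety for which $k$-covering is decidable for every $k$,
but covering is undecidable.
\end{corollary}

\section{Covering versus hyperdecidability}\label{sec:hyper}

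Our congruences prevent a tuple of languages from using one loop to test two
different blocks. A graph system can do this, since one variable may occur in
several equations.

\begin{theorem}\label{thm:hyper}
There is a pseudovariety with decidable covering that is not hyperdecidable.
\end{theorem}
\begin{proof}
Let all blocks have size $2$. For $n\in\N$ and $i\in\{0,1\}$, put
\[
  \Lambda(2n+i,s)=
  \begin{cases}
    \emptyset & \text{if } n\in S_s,\\
    \{1,2\} & \text{if } n\notin S_s \text{ and } s\equiv i \pmod 2,\\
    \{1\} & \text{otherwise.}
  \end{cases}
\]
Every surviving block is recurrent. So covering for $\V_\Lambda$ is decidable,
by Proposition~\ref{prop:algorithm} with $E=\emptyset$.

Given $n$, let $m=m_{2n+2}$. Consider the graph with vertices $p,q_0,q_1$ that
has an edge $e_\ell$ from $p$ to $q_i$ for each $\ell\in B_{2n+i}$. Constrain
$p$ by $xaxa^*$, each $e_\ell$ by the singleton $\{a^{m-\ell}xa^\ell x\}$, and
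$q_0,q_1$ by $\{a,x\}^*$. For any value of $p$, the four products $pe_\ell$
lie in the respective sets $\overline{T_\ell}$ and contain the same number $t$
of $a$'s. Every infinite $t$ arises in this way. By Corollary~\ref{cor:test},
the system has a solution if and only if there is a $t$ for which $\approx_t$
identifies the two elements of $B_{2n}$ and also those of $B_{2n+1}$. If
$t=\omega+g_s$, then $s$ would be both even and odd. So the only candidate is
$t=\omega+\gamma$, and it works if and only if $n\notin S$.\qed
\end{proof}

\section{Tame pseudovarieties can have an undecidable join}\label{sec:join}

Finally, we divide the even and odd steps between two pseudovarieties. Let all
blocks have size $2$, and for $i\in\{0,1\}$ let $\V_i$ be the pseudovariety of
the schedule
\[
  \Lambda_i(n,s)=
  \begin{cases}
    \emptyset & \text{if } n\in S_s,\\
    \{1,2\} & \text{if } n\notin S_s \text{ and } s\equiv i \pmod 2,\\
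    \{1\} & \text{otherwise.}
  \end{cases}
\]
The two schedules share the numbers $m_n$, $g_s$ and $\gamma$. Within $\V_i$,
a single homomorphism repairs all gauges at once, so we can repair solutions
of arbitrary systems.

\begin{lemma}\label{lem:tame}
The pseudovarieties $\V_0$ and $\V_1$ are completely tame.
\end{lemma}

In the join, on the other hand, no repair is possible.

\begin{theorem}\label{thm:join}
There are two completely tame pseudovarieties whose join has undecidable
membership.
\end{theorem}
\begin{proof}
Let $T=T_{m_n}$. We show that the syntactic monoid of $T$ belongs to
$\V_0\vee\V_1$ if and only if $n\in S$. Apply Theorem~\ref{thm:almeida} to $T$
and its complement. It says that this monoid lies outside the join if and only
if some $\xi\in\overline T$ and $\eta\notin\overline T$ are equal over both
$\V_0$ and $\V_1$.

If $n\notin S$, take the elements of $\overline{T}$ and $\overline{T_{2m_n}}$
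with $\omega+\gamma$ occurrences of $a$. They form such a pair, by
Corollary~\ref{cor:test}. Conversely, let $\xi,\eta$ be such a pair, and let
$t=|\xi|_a$. By (C1), we have $\eta=xaxa^jxa^\ell x$ for some $j,\ell\in\Nh$,
and $\ell\ne m_n$ because $\eta\notin\overline T$. By (C2),
$m_n\approx_t\ell$ for both schedules. As before, parity rules out
$t=\omega+g_s$. So case (B) holds, and $n\notin S$.\qed
\end{proof}

\begin{corollary}
None of complete tameness, tameness, hyperdecidability, decidable covering and
decidable separation is preserved by joins.
\end{corollary}

\begin{remark}
All of these results also hold for pseudovarieties of semigroups. Indeed, the
semigroup pseudovariety generated by $\V_\Lambda$ is r.e., and two non-empty
pseudowords are equal over it exactly when they are equal over $\V_\Lambda$.
So the same proofs apply to languages of non-empty words.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

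We have shown that each additional language can turn a decidable covering
problem into an undecidable one, even for varieties in the sense of Eilenberg.
So there is no general reduction of covering to separation. The same
construction places decidable covering strictly below hyperdecidability, and
shows that even complete tameness of two pseudovarieties does not make their
join decidable.

Our examples use both cyclic groups and threshold counting, and they are
defined from an enumeration of an undecidable set. We do not know whether
Corollary~\ref{cor:k} can be witnessed by an aperiodic pseudovariety, by a
pseudovariety of groups, or by one with a finite basis of pseudoidentities.

\appendix

\section{Proof of Lemma~\ref{lem:approx}}

\begin{proof}
For $n<N$, the elements of $B_n$ are smaller than $m_N$, so each is alone in
its $\equiv_N$-class. Since $g_0,\ldots,g_N$ are distinct modulo $m_N$, a given
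$t$ is $\equiv_N$-equivalent to at most one of
$\omega+g_0,\ldots,\omega+g_{N-1},\omega+\gamma$. Hence $\approx_{N,t}$ is
obtained from $\equiv_N$ by merging at most one subset of each block $B_n$
with $n<N$. The blocks are disjoint, so this is an equivalence relation.

Next, suppose that $\ell\approx_{N+1,t}\ell'$. If $\ell\equiv_{N+1}\ell'$, or
if $\ell,\ell'\in B_N$, then $\ell\equiv_N\ell'$. Otherwise,
$\ell,\ell'\in B_n$ for some $n<N$. If (a) holds at level $N+1$ with $s<N$,
then it holds at level $N$. If (a) holds at level $N+1$ with $s=N$, or if (b)
holds at level $N+1$, then $t\equiv_N\omega+\gamma$ and
$\Lambda(n,N)\ne\emptyset$, so (b) holds at level $N$. In all cases,
$\ell\approx_{N,t}\ell'$.

If (A) or (B) holds, then $\ell\approx_{N,t}\ell'$ for all large $N$, and
therefore for all $N$. Conversely, let $\ell\ne\ell'$ and
$\ell\approx_t\ell'$. For large $N$ we have $\ell\not\equiv_N\ell'$, so (a) or
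(b) holds, where $B_n$ is the unique block containing $\ell$ and $\ell'$. If
$t=\omega+\gamma$, then (a) never holds. So (b) holds for all large $N$, which
gives (B). If $t\ne\omega+\gamma$, then for all large $N$, (b) fails and (a)
holds with some $s(N)<N$. We have $g_{s(N+1)}\equiv g_{s(N)}\pmod{m_N}$ and
$s(N+1)\le N$, so $s(N+1)=s(N)$. Thus $s(N)$ has an eventual value $s$, and
$t=\omega+g_s$, which gives (A).\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:variety}}

\begin{proof}
Condition (C1) is an equivalence relation. It has finite index because a word
over $A$ has at most $3|A|$ marks. On each of its classes, (C2), (C3) and (C4)
are equivalence relations of finite index. For (C4), this is because it says
that the pair of readings of the two gauges has the same image for $w$ and
$w'$ in the set $(\N/{\equiv_N})^2$ with its diagonal collapsed to a point.
By Lemma~\ref{lem:approx}, $\sim_{N+1}$ refines $\sim_N$. The relation
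$\sim_N$ is decidable, so once we know that it is a congruence, its finite
quotient can be computed by a breadth-first search.

It remains to prove invariance. Let $w\sim_Nw'$, and put $W=p\,h(w)\,q$ and
$W'=p\,h(w')\,q$. By (C1), the words $w$ and $w'$ contain the same letters,
and $W$ and $W'$ have the same light letters, with the same multiplicities.
Let $y$ be light in $W$. Every letter of $w$ whose image contains $y$ is
light. So $y$ has one of two types, and the type is the same in $W$ and $W'$:
\begin{enumerate}
\item[(I)] Every letter of $w$ whose image contains $y$ occurs at most three
  times. Then every occurrence of $y$ lies in $p$, in $q$, or in the image of
  a mark.
\item[(II)] The image of a frame letter $x$ contains $y$. Then $y$ occurs once
  in $h(x)$, and the $i$th occurrence of $y$ lies in the image of the $i$th
  occurrence of $x$, for $1\le i\le4$. We call $x$ the \emph{source} of $y$.
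\end{enumerate}

\smallskip\noindent\textbf{Condition (C1).}
For both types, the marks of $W$ lie in $p$, in $q$, or in images of marks of
$w$, and the marks of $W'$ lie at the corresponding places. Consider the count
of a letter between two such places, or between one of them and an end of $W$.
It is a constant plus an $\N$-linear combination of letter counts of sections
of $w$, and the same expression gives the corresponding count for $W'$. Since
$\equiv_N$ is a congruence, (C1) holds for $W$ and $W'$. The same argument
shows that a gauge $(y,b)$ with $y$ of type (I) does not move.

\smallskip\noindent\textbf{Condition (C2).}
Let $(y,b)$ be a gauge of $W$, where $y$ has type (II) and source $x$. Since
$b$ does not occur in gaps $0$ and $4$ of $y$, it does not occur in $p$, $q$
or $h(x)$. Call a letter $a$ of $w$ a \emph{supplier} of $b$ if $b$ occurs in
$h(a)$. There is at least one supplier. Gap $i$ of $y$ contains the image of
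gap $i$ of $x$, so $(x,a)$ is a gauge for each supplier $a$. Summing over the
suppliers,
\[
  \ell_W(y,b)=\sum_a |h(a)|_b\cdot\ell_w(x,a),\qquad
  |W|_b=\sum_a |h(a)|_b\cdot|w|_a ,
\]
and likewise for $W'$.

If $x$ is locked, then no $(x,a)$ moves, and so $(y,b)$ does not move. If $x$
is not locked, then every supplier occurs in gap $1$ of $x$, as (L3) fails.
But $b$ occurs at most once in gap $1$ of $y$. So there is exactly one
supplier $a$, we have $|h(a)|_b=1$, and $b$ occurs in gap $1$ of $y$. In this
case we say that $(y,b)$ \emph{copies} $(x,a)$: its readings and totals in $W$
and $W'$ are those of $(x,a)$ in $w$ and $w'$.

Thus, every moving gauge of $W$ copies a moving gauge of $w$, and (C2)
follows. For the last two conditions, fix a moving gauge $(y,b)$ and the gauge
$(x,a)$ that it copies. The letter $x$ is not locked.

\smallskip\noindent\textbf{Condition (C3).}
We show that $y$ is not locked. Every position in the frame of $y$ lies in the
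image of a position in the frame of $x$. The letter at that position occurs at
least four times in $w$, as (L1) fails for $x$. So (L1) fails for $y$.

It also follows that any frame letter $y'$ occurring in the frame of $y$ has
type (II). Let $x'$ be its source. If $x'=x$ and $y'\ne y$, then the
occurrences of $y$ and $y'$ alternate, so neither frame contains the other. If
$x'\ne x$, then the endpoints of the frames of $y$ and $y'$ appear in the same
order as those of $x$ and $x'$. Since (L2) fails for $x$, it fails for $y$.
Finally, every gauge $(y,b')$ copies a gauge of $x$, so $b'$ occurs in gap $1$
of $y$, and (L3) fails for $y$.

\smallskip\noindent\textbf{Condition (C4).}
Let $(y',b')$ be a gauge with $y'$ linked to $y$. Then $y'$ occurs in the
frame of $y$. By the previous paragraph, it has a source $x'$, and $x'$ is
linked to $x$. Let $a'$ be a supplier of $b'$. As $(x,a)$ moves, (C4) for $w$
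and $w'$ shows that $(x',a')$ and $(x,a)$ have $\equiv_N$-equivalent readings,
both in $w$ and in $w'$. In particular, $(x',a')$ moves. So $x'$ is not
locked, and $(y',b')$ copies $(x',a')$. Hence $(y',b')$ and $(y,b)$ have
$\equiv_N$-equivalent readings, both in $W$ and in $W'$.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:loops}}

\begin{proof}
Call a language of the form $u_0v_1^*u_1\cdots v_r^*u_r$ a \emph{chain}. We
first show that every regular language $K$ contains a finite union of chains
with the same Parikh image, that is, the same set of vectors of letter counts.
We use induction on a regular expression for $K$. Finite languages, unions and
products are immediate. If chains $C_1,\ldots,C_m$ work for $K$, then
$C_1^*\cdots C_m^*$ is a subset of $K^*$ with the same Parikh image. And for a
chain $C=u_0v_1^*u_1\cdots v_r^*u_r$, the language
$\{\varepsilon\}\cup C(u_0u_1\cdots u_r)^*$ is a subset of $C^*$ with the same
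Parikh image. This handles the star.

Now let $\xi$ be the limit of words $w_i\in L$, and fix a deterministic
automaton for $L$. Passing to a subsequence, we may assume that all $w_i$ have
the same subword $x_1\cdots x_q$ of light letters, and that their runs have
the same states before and after each of these letters and at the end. Then
all $w_i$ lie in one language $K_0x_1K_1\cdots x_qK_q\subseteq L$, where the
$K_j$ are regular and use none of the letters $x_1,\ldots,x_q$.

In each $w_i$, replace the factor in $K_j$ by a word with the same letter
counts from one of the finitely many chains for $K_j$. This does not change
the profile. Passing to a further subsequence, we may assume that the same
chains are used for every $i$, and that the number of iterations of each loop
converges in the compact space $\Nh$. The limit is
$u_0v_1^{i_1}u_1\cdots v_r^{i_r}u_r$, with $i_1,\ldots,i_r\in\Nh$ and
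$u_0v_1^*u_1\cdots v_r^*u_r\subseteq L$. It has the same profile as $\xi$.
Absorbing the finite powers into the neighboring words gives a loop term
inside~$L$.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:repair}}

\begin{proof}
By Theorem~\ref{thm:almeida} there is a witness $(\xi_1,\ldots,\xi_k)$. By
Lemmas~\ref{lem:limit} and~\ref{lem:loops}, we may assume that each $\xi_j$ is
a loop term inside $L_j$. Let $G$ be the subgroup of $\Zh$ generated by $1$,
$\gamma$ and all their exponents. By (C1), the $\xi_j$ share their marks and
gauges, and we identify their corresponding sections. The letters of a loop
are not light, so every loop lies within one section. Frames begin and end at
marks, so every section lies either inside or outside any given frame.

\smallskip\noindent\textbf{Step 1: the readings that vary.}
The \emph{vector} of a gauge is the $k$-tuple of its readings in
$\xi_1,\ldots,\xi_k$. Call a frame letter $x$ \emph{active} if some gauge
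$(x,a)$ has a non-constant vector $\lambda$. For each $j$, there is then a
$j'$ with $\lambda_j\ne\lambda_{j'}$. Applying (C4) to $\xi_j$ and $\xi_{j'}$,
we find:
\begin{enumerate}
\item[$(\dagger)$] every gauge of every frame letter linked to $x$, including
  $x$ itself, has vector~$\lambda$.
\end{enumerate}
Let $F_x$ be the set of entries of $\lambda$. By (C2) and
Lemma~\ref{lem:approx}, $F_x$ is contained in one block. In particular, its
elements are finite.

Active letters are not locked, by (C3). So if two active letters $x\neq x'$
have intersecting frames, then neither frame contains the other, by (L2). They
are therefore linked, and $F_x=F_{x'}$.

\smallskip\noindent\textbf{Step 2: the repair.}
Let $\varphi_0$ be a homomorphism as in Lemma~\ref{lem:hom}(i). For each set
$F=F_x\subseteq B_n$, choose a homomorphism $\varphi_F$ as follows. If $F$ is
not recurrent, let $\varphi_F=\varphi_0$. If $F$ is recurrent, use
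Lemma~\ref{lem:hom}(ii) to choose $s$ and $\varphi_F:G\to\Z$ with
$F\subseteq B_{n,s}$, $\varphi_F(1)=1$ and $\varphi_F(\gamma)=g_s$.

For a section $\sigma$ in the frame of an active letter $x$, let
$\varphi_\sigma=\varphi_{F_x}$. By Step 1, this does not depend on the choice
of $x$. For every other section, let $\varphi_\sigma=\varphi_0$. In each
$\xi_j$, replace every exponent $z$ in each section $\sigma$ by
$\varphi_\sigma(z)$. The result is a loop term $\xi'_j$ inside $L_j$ with
exponents in $\Gamma$.

\smallskip\noindent\textbf{Step 3: the result is a witness.}
A count in the profile of $\xi_j$ that belongs to a section $\sigma$ is
replaced by its image under $\varphi_\sigma$. The same map is used for all
$j$, so (C1) is preserved. Finite counts do not change, and infinite counts
remain infinite. Hence the gauges, locked letters and linked pairs do not
change, and neither do the finite readings. This includes all readings of
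gauges of active letters.

Now consider a gauge $(x,a)$ whose vector is constant and infinite. We claim
that its vector remains constant. By (C1), the third occurrence of $x$ lies in
the same section $\sigma$ of every $\xi_j$. The reading in $\xi_j$ is $c_j+c$,
where $c_j$ counts the $a$'s in $\sigma$ after that occurrence, and $c$ is the
sum of the counts of $a$ in the later marks and sections of the frame. By
(C1), $c$ does not depend on $j$, and neither does its new value $c'$. Since
$\Zh$ is a group, all the $c_j$ have the same residue. So the new readings
$\varphi_\sigma(c_j)+c'$ have the same residue. They are all infinite, so they
are equal.

Thus, constant vectors remain constant, and non-constant vectors do not
change. Together with $(\dagger)$, this gives (C3) and (C4). It also gives
(C2) for gauges of letters that are not active.

Finally, let $(x,a)$ be a gauge with $x$ active, let $F=F_x\subseteq B_n$, and
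let $t$ be its old total. The letter $a$ occurs only in the frame of $x$, and
every section in that frame was changed by $\varphi_F$. So the new total is
$\varphi_F(t)$. By Lemma~\ref{lem:approx}, there are three cases.
\begin{enumerate}
\item If $t=\omega+g_s$ for some $s$, then the total is unchanged.
\item If $t=\omega+\gamma$ and $F$ is not recurrent, then the total is also
  unchanged.
\item If $t=\omega+\gamma$ and $F$ is recurrent, then the new total is
  $\omega+g_s$ for an $s$ with $F\subseteq B_{n,s}$.
\end{enumerate}
In each case (C2) holds, so $(\xi'_1,\ldots,\xi'_k)$ is a witness. The new
total is $\omega+\gamma$ only in the second case, which proves the last claim
of the lemma.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:tame}}

\begin{proof}
Fix $i\in\{0,1\}$. A finite monoid $M$ belongs to $\V_i$ if and only if the
evaluation morphism $M^*\to M$ factors through $\sim_N$ for some $N$. By
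Lemma~\ref{lem:variety}, this shows that $\V_i$ is r.e.

Profiles can be calculated by two rules.
\begin{enumerate}
\item The profile of $\xi\eta$ is obtained by concatenating the profiles of
  $\xi$ and $\eta$, absorbing the letters that are no longer light into the
  counts, and adding the counts that have become adjacent. This holds for
  words, and so for pseudowords by continuity.
\item The pseudoword $\xi^{\omega-1}$ has no light letters. The count of $a$
  in it is $0$ if $|\xi|_a=0$, and is otherwise $\omega+(-z)$, where $z$ is
  the residue of $|\xi|_a$.
\end{enumerate}
So the profile of a $\kappa$-term is computable, and its counts lie in
$\N\cup(\omega+\Z)$. As $\gamma\notin\Z$, case (B) of Lemma~\ref{lem:approx}
never applies to it. By Lemma~\ref{lem:limit}, equality of $\kappa$-terms over
$\V_i$ is decidable.

Now suppose that a system has a solution over $\V_i$. By the two rules and
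Lemma~\ref{lem:limit}, whether an assignment satisfies the equations depends
only on the profiles of its values. So by Lemma~\ref{lem:loops}, we may assume
that the value of each variable $v$ is a loop term inside $L_v$. Let $G$ be
generated by $1$, $\gamma$ and the exponents of these terms. By
Lemma~\ref{lem:hom}(ii), there are $s\equiv i\pmod 2$ and a homomorphism
$\varphi:G\to\Z$ with $\varphi(1)=1$ and $\varphi(\gamma)=g_s$. Apply
$\varphi$ to every exponent. The new value of $v$ is a $\kappa$-term in
$\overline{L_v}$.

The map induced by $\varphi$ on counts is additive, fixes finite counts, and
keeps infinite counts infinite. It therefore commutes with both rules. So the
new profile of each side of an equation is obtained from the old one by
applying $\varphi$ to its counts. This does not change the gauges, locked
letters or linked pairs. Conditions (C1), (C3) and (C4) are conjunctions and
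disjunctions of equalities between counts, so they are preserved.

For (C2), equal readings remain equal. Distinct readings lie in a block $B_n$,
so they do not change. If their total is $\omega+g_{s'}$ for some $s'$, then
it does not change either. Otherwise, their total is $\omega+\gamma$ and $n$
survives. The new total is then $\omega+g_s$, and $B_{n,s}=B_n$ because
$s\equiv i\pmod 2$. So (C2) is preserved, and the new assignment is a solution
consisting of $\kappa$-terms.\qed
\end{proof}

\end{document}
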